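\documentclass{article}
\title{Large samples from multi-type logistic branching processes:\\ three phase transitions for the genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tm}{\mathrm{time}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\sh}{\mathrm{shape}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We study the genealogy of $n$ individuals sampled from a two-type logistic branching process with weak selection and mutation, when $n$ grows with the carrying capacity $K$. For fixed $n$, the genealogy in the growth phase is known to converge to that of the process without competition. For every sampling time $1\ll t\ll K$, we find the order of the sample size at which this approximation breaks down in total variation. The answer depends on what is recorded. Close to carrying capacity and with non-binary reproduction, the threshold is $(K/\log K)^{1/2}$ for the tree with its branching times, $K^{2/3}/\log K$ for the ranked tree, and $(K/\log K)^{2/3}$ for the shape. We compute the limiting distance in the first two critical windows. For one type, we also express the exact law of the genealogy, for all $n$, $t$ and $K$, through a Wright--Fisher diffusion.
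\end{abstract}

\section{Introduction}

A population founded by a few individuals first grows like a supercritical branching process and is then held back by competition. The logistic branching process \cite{Lam05} is the simplest model with both features, and the genealogy of a small sample is insensitive to the second one. Cheek \cite{Che22} proved that, as the carrying capacity $K$ tends to infinity, the genealogy of a fixed number of individuals sampled during the growth phase converges to that of the \emph{free} process, in which competition is switched off. Dai Pra and Kern \cite{DK25} extended this to two types with selection and mutation. The reason is that a few lineages only meet near the founders, where competition is not yet felt.

In a large sample, lineages meet at all population sizes. Dai Pra and Kern ask how the genealogy behaves when the sample size $n$ grows with $K$, in view of the phase transitions known for the Wright--Fisher model. There, in a population of size $K$, simultaneous mergers appear near $n=K^{1/3}$ and triple mergers near $n=K^{1/2}$, see \cite{MV18}.

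In this work we answer their question in total variation, at all sampling times before the Wright--Fisher time scale $K$. Below the threshold, no statistic of the tree can tell it from the free limit. Above it, we give an explicit test that does so with probability tending to one. There turn out to be three different thresholds, according to whether one observes the times of the branch points, only their order, or only the shape of the tree.

The mechanism is as follows. Along the logistic curve, the inverse of the population size is that of an exponentially growing population plus $1/K$. Competition therefore adds a number $\Delta\asymp n^2t/K$ of binary mergers to a sample taken at time $t$. If times are recorded, a single sufficiently late merger reveals them. If only the order is recorded, they are visible because they displace the triple mergers. Each of about $\log n$ scales then contributes an amount $\Delta^2/n$ of information. In the shape these scales can no longer be separated, and the total information is only $\Delta^2/n$. Our first result makes these three statements precise. The second describes two of the critical windows, and the third gives, for one type, an exact formula which remains valid beyond all thresholds.

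Sample genealogies of branching processes without interaction are described in \cite{Lam18,Joh19,HJR20}. For binary logistic models, the distribution of branching times has recently been computed in \cite{WWFW26} within an approximation in which the population size is deterministic. The exponent $2/3$ is also known from the total variation approximation of the early history of an epidemic by a branching process \cite{BU04}. That comparison concerns the whole population and stops at sizes of order $K^{2/3}$, whereas our population may long have been at carrying capacity.

Our starting point is a description, forward in time, of the ancestors of a Bernoulli sample. It is a two-level form of the construction of Kurtz and Rodrigues \cite{KR11}, which Etheridge and Kurtz \cite{EK19} developed for interacting populations. We use it to show that the logistic and the free genealogy are generated by the same independent splitting rates, evaluated at slightly different points. The thresholds then come from Hellinger estimates.

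Three questions remain open. We do not identify the limit in the critical window for shapes. We sample at deterministic times, and do not treat the hitting times used in \cite{DK25}. Finally, we assume four moments and a rate of convergence for the offspring laws, which is more than \cite{DK25} require. The third moment enters our limits explicitly, and we expect other exponents when it is infinite.

Section~\ref{sec:model} contains the model and the results. We control the population size in Section~\ref{sec:growth} and collect our tools in Section~\ref{sec:tools}. Section~\ref{sec:reduction} reduces the genealogy to independent lineages, Section~\ref{sec:transitions} establishes the three transitions, and Section~\ref{sec:exact} proves the exact formula.

\section{Model and main results}\label{sec:model}

We use the model of \cite{DK25}. Individuals have a type $a\in\{+,-\}$. We write $N^a_K(s)$ for the number of type $a$ at time $s$, and $N_K=N_K^++N_K^-$. An individual of type $a$
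\begin{itemize}
\item is replaced by $i\in\N_0$ children of its own type at rate $\mu_K^a(i)$,
\item dies from competition at rate $\m N_K(s)/K$,
\item changes type at rate $\theta^a/K$.
\end{itemize}
The population starts from a fixed finite, non-empty set of founders. We assume that there are finite measures $\mu^\pm$ on $\N_0$ with
\begin{equation}\label{eq:assumption}
\sum_i(i-1)\mu^a(i)=\m>0,\qquad \sum_i i^4\mu^a(i)<\infty,\qquad \sum_i(1+i^2)\,|\mu_K^a(i)-\mu^a(i)|=O(1/K).
\end{equation}
This allows for selection of order $1/K$. The measures $\mu^+$ and $\mu^-$ need not be ordered or have the same variance. Set
\[
\sigma^a=\sum_i i(i-1)\mu^a(i),\qquad \omega^a=\sum_i i(i-1)(i-2)\mu^a(i).
\]
Except in Theorem~\ref{thm:exact}, we assume $\omega^\pm>0$, so that both types can have three or more children.

The \emph{free process} corresponds to $K=\infty$: it has offspring rates $\mu^\pm$, no competition and no mutation. By \cite[Chapter III]{AN72}, $e^{-\m s}N^a_\infty(s)$ converges a.s.\ to a square integrable variable $W^a$, which is a.s.\ positive if type $a$ survives. Let $W=W^++W^-$. On $\{W>0\}$ set
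\[
p^a=W^a/W,\qquad \bar\sigma=\sum_a p^a\sigma^a,\qquad \bar\omega=\sum_a p^a\omega^a,
\]
and write $\E^*$ for the expectation given $W>0$. The variable $W$ has no atom in $(0,\infty)$, since it contains the independent factor $e^{-\m E}$, where $E$ is the time of the first event.

On $\{N_K(t)\ge n\}$, sample $n$ individuals at time $t$, uniformly without replacement, and label them $1,\dots,n$. Their ancestral lines form a forest rooted at the founders. A \emph{branch point} is a reproduction event at which at least two children have sampled descendants. We consider three versions of the genealogy:
\begin{itemize}
\item the \emph{shape} is the forest of founders, branch points and leaves, with the labels and types of the leaves;
\item the \emph{ranked genealogy} also records the chronological order of the branch points;
\item the \emph{timed genealogy} records their times, counted from the foundation of the population.
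\end{itemize}

In the free process, given survival, the timed genealogy converges in total variation as $t\to\infty$. Indeed, the fraction of the population descending from each individual converges, and the largest limiting fraction among the individuals alive at time $s$ tends to $0$ in probability as $s\to\infty$. We call the limit the \emph{free genealogy}. It is the limiting object of \cite{Che22,DK25}. For $\bullet\in\{\tm,\rk,\sh\}$, let $d_K^\bullet(n,t)\in[0,1]$ be the total variation distance between the corresponding versions of the logistic genealogy, given $N_K(t)\ge n$, and of the free genealogy.

In the first two theorems, $t=t_K$ and $n=n_K$ satisfy
\begin{equation}\label{eq:range}
t\to\infty,\qquad t=o(K),\qquad n\to\infty,\qquad n=o\big(K\wedge e^{\m t}\big).
\end{equation}
The last condition says that the sample is small compared with the population. Define two effective population sizes by
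\[
\frac1{L}=e^{-\m t}+\frac{\m t}{K},\qquad \frac1{\tilde L}=e^{-\m t}+\frac{(\m t-\log K)_+}{K}.
\]

\begin{theorem}\label{thm:main}\emph{(Three phase transitions)} Let
\[
n^{\tm}=\tilde L^{1/2},\qquad n^{\rk}=\frac{L^{2/3}}{(\log L)^{1/3}},\qquad n^{\sh}=L^{2/3}.
\]
For each $\bullet\in\{\tm,\rk,\sh\}$, as $K\to\infty$,
\[
d_K^\bullet(n,t)\longrightarrow\begin{cases}0&\text{if }n/n^\bullet\to0,\\ 1&\text{if }n/n^\bullet\to\infty.\end{cases}
\]
\end{theorem}

The orders of the thresholds in the successive phases of the population are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
\text{sampling time}&n^\tm&n^\rk&n^\sh\\\hline
e^{\m t}=K^\lambda,\ 0<\lambda<1&K^{\lambda/2}&K^{2\lambda/3}/(\log K)^{1/3}&K^{2\lambda/3}\\
e^{\m t}\asymp K&K^{1/2}&K^{2/3}/\log K&(K/\log K)^{2/3}\\
e^{\m t}=K^\lambda,\ \lambda>1&(K/\log K)^{1/2}&K^{2/3}/\log K&(K/\log K)^{2/3}\\
t=K^{1-\lambda},\ 0<\lambda<1&K^{\lambda/2}&K^{2\lambda/3}/(\log K)^{1/3}&K^{2\lambda/3}
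\end{array}
\]
The first transition is of Poisson type and depends on the second moments of the offspring laws. The second is Gaussian and depends on the third moments. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:windows}\emph{(Critical windows)} Let $z\in(0,\infty)$.
\begin{enumerate}
\item If $\m t-\log K\to\infty$ and $n\sim z\,n^\tm$, then
\[
d_K^\tm(n,t)\longrightarrow1-\E^*\Big[\exp\Big(-\frac{z^2\bar\sigma}{2\m}\Big)\Big].
\]
\item If $\m t-\log K$ is bounded below, $\m t/\log K\to\lambda\in[1,\infty]$ and $n\sim z\,n^\rk$, then
\[
d_K^\rk(n,t)\longrightarrow\E^*\big[2\Phi(\sqrt I/2)-1\big],\qquad I=\frac{z^3\bar\omega}{6\m}\int_{2/3}^1\Big(1-\frac r\lambda\Big)^2\dx r .
\]
\end{enumerate}
\end{theorem}

Our last result involves no limit. Consider one founder and no mutation, with offspring rates $\mu$ that have a finite fourth moment, and put $h(z)=\sum_i\mu(i)(z^i-z)$. Let $\mathfrak t$ be a timed tree with $n$ labelled leaves, whose branch points $j$ occur at times $s_j\in(0,t)$ and have $k_j$ children. Let $M_r$ be its number of lineages at time $t-r$. Let $Z$ be the Wright--Fisher diffusion with selection and mutation
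\[
\mathrm dZ_r=\Big(h(Z_r)+\frac\m K\big((M_r+1)(1-Z_r)-M_rZ_r\big)\Big)\mathrm dr+\sqrt{\frac{2\m}KZ_r(1-Z_r)}\dx B_r,
\]
where $Z_0$ has density $n(1-z)^{n-1}$ on $[0,1]$.

\begin{theorem}\label{thm:exact}\emph{(Exact law for one type)} For all $K$, $t$ and $n$, the law of the timed genealogy, restricted to $\{N_K(t)\ge n\}$, has at $\mathfrak t$ the density
\[
\frac1{n!}\,\E\Big[\prod_jh^{(k_j)}(Z_{t-s_j})\exp\int_0^t\Big(M_rh'(Z_r)-\frac\m KM_r^2\Big)\mathrm dr\Big]
\]
with respect to $\prod_j\mathrm ds_j$.
\end{theorem}

This density depends on $\mathfrak t$ only through the pairs $(s_j,k_j)$. For binary reproduction the ranked tree is therefore uniform, whatever $K$, $t$ and $n$ are. This is why Theorem~\ref{thm:main} requires $\omega^\pm>0$.

\section{The growth of the population}\label{sec:growth}

We drop the index $K$ from $N_K$, and write w.h.p.\ for ``with probability tending to one''. Set
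\[
\delta=n/L .
\]
Until the end of Section~\ref{sec:transitions} we assume
\begin{equation}\label{eq:standing}
n\delta^2\le\log n,
\end{equation}
which will be seen below to be no loss of generality. Then
\[
\delta\to0,\qquad ne^{-\m t}\le\delta,\qquad n\m t/K\le\delta,\qquad \m t\ge(3/2-o(1))\log n .
\]
Let $S$ be the first time at which the population size is at least $\sqrt n$.

\begin{lemma}\label{lem:coupling}
The logistic and the free process can be coupled so that w.h.p.\ they have the same history up to time $S$ or up to extinction. For the free process, a.s.\ on $\{W>0\}$,
\begin{equation}\label{eq:initial}
N(S)\sim\sqrt n,\qquad e^{-\m S}N(S)\to W,\qquad N^a(S)/N(S)\to p^a .
\end{equation}
\end{lemma}
\begin{proof}
The limits follow from $e^{-\m s}N^a_\infty(s)\to W^a$, which also gives $\int_0^SN_\infty(s)\dx s=O(\sqrt n)$ a.s. As long as the processes agree and $s<S$, they can be made to separate at rate at most $CN_\infty(s)\sqrt n/K$, by \eqref{eq:assumption}. The integral of this rate is a.s.\ $O(n/K)=o(1)$.
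\end{proof}

From now on we condition on such a common history, and regard \eqref{eq:initial} as a statement about deterministic sequences. In particular $S\sim(\log n)/2\m<t$, and a type with $p^a=0$ is extinct at time $S$. Constants may depend on $W$ and $p^\pm$. Upper bounds on conditional distances and limits of conditional probabilities can be integrated by dominated convergence. Our tests will never depend on the conditioning.

Let $\zeta\in[-2,1]$ be a parameter, and put
\[
\tilde n=ne^\zeta,\qquad\kappa=\tilde n/K,\qquad w_0=\tilde n/N(S)\asymp\sqrt n .
\]
With the competition rate $\gamma(s)=\m N(s)/K$, define for $s\ge S$
\[
w(s)=w_0\exp\int_S^s(\gamma(r)-\m)\dx r,\qquad X^a=N^aw/\tilde n,\qquad X=X^++X^- .
\]
The processes $X^a$ do not depend on $\zeta$, and $X(S)=1$. Since competition is linear in $N$, the equation for $w$ is linear too:
\begin{equation}\label{eq:w}
w'=-\m w+\m\kappa X .
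\end{equation}
Its solution for $X\equiv1$ is
\[
\bar w(s)=\kappa+(w_0-\kappa)e^{-\m(s-S)}\ge\kappa .
\]
Note that $\kappa=o(\delta)$, that $\kappa t=O(\delta)$, and that
\begin{equation}\label{eq:wend}
\bar w(t)=\kappa+(1+o(1))\,\tilde ne^{-\m t}/W=O(\delta).
\end{equation}
Let $T=t\wedge\inf\{s\ge S:|X(s)-1|\ge1/2\}$ and $\xi=\sup_{S\le s\le T}\sum_a|X^a(s)-X^a(S)|$.

\begin{lemma}\label{lem:size}
On $[S,T]$ we have $|w-\bar w|\le\kappa(\xi\wedge\frac12)$. Moreover $\E[\xi^2]\le Cn^{-1/2}$, so that $T=t$ w.h.p.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:w}. Before $T$, the drift of $X^a$ comes only from selection and mutation, and is $O(1/K)$. Its predictable quadratic variation grows at rate at most
\[
C(w/\tilde n)^2N(1+N/K)\le C(\bar w/n+1/K).
\]
The integral of this bound is at most $C(w_0/n+t/K)\le Cn^{-1/2}$. Doob's inequality concludes.
\end{proof}

It follows that $N(t)=\tilde nX(t)/w(t)$ is w.h.p.\ of order $K\wedge e^{\m t}$. Any sequence $n$ as in \eqref{eq:range} dominates one that also satisfies \eqref{eq:standing}. Hence, for every such $n$, the event $\{N(t)\ge n\}$ agrees with the survival of the free process up to a vanishing probability. By restricting a genealogy to its first $n'$ leaves we get
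\begin{equation}\label{eq:monotone}
d_K^\bullet(n',t)\le d_K^\bullet(n,t)+o(1)\qquad\text{for }n'\le n .
\end{equation}
In proving that a distance tends to $1$ we may therefore decrease $n$. This justifies \eqref{eq:standing}.

\section{Interlude: marking the ancestors}\label{sec:tools}

\subsection{The marked system}

Write $r^a(s,\mathbf i)$ for the rate at which an individual of type $a$ is replaced by a brood of $\mathbf i=(i^+,i^-)$ individuals of the two types. A death is an empty brood, and a mutation is a brood of one individual of the other type. Along the path of the population, let $(u_+,u_-)$ solve
\begin{equation}\label{eq:u}
u_a'=-\sum_{\mathbf i}r^a(s,\mathbf i)\Big(1-(1-u_+)^{i^+}(1-u_-)^{i^-}-u_a\Big),\qquad s\ge S .
\end{equation}
We solve this equation \emph{forward} in time, so that $u$ is adapted.

Give an individual of type $a$ the weight $q=u_a$ if it is marked, and $q=1-u_a$ otherwise. In the \emph{marked system}, the individuals alive at time $S$ are marked independently with probabilities $u_a(S)$. Afterwards, an individual is replaced by a given brood with given marks at rate
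\[
r^a(s,\mathbf i)\,\frac{\prod_{\text{children}}q}{q_{\text{parent}}},
\]
provided that the parent is marked if and only if some child is marked. The following lemma is the form of the construction in \cite{KR11,EK19} that we need.

\begin{lemma}\label{lem:marking}
Let $T'\ge S$ be a bounded stopping time of the population such that $u\in(0,1)^2$ on $[S,T']$. In the marked system, the population has its original law up to $T'$. Given its history, the individuals alive at $T'$ are marked independently with probabilities $u_a(T')$. The marked individuals at earlier times are exactly their ancestors.
\end{lemma}
\begin{proof}
The last claim holds by construction. A marked trajectory is thus the same as a trajectory of the population together with marks at time $T'$. By \eqref{eq:u}, the total jump rate of an individual of type $a$ is $\sum_{\mathbf i}r^a(s,\mathbf i)-q'/q$, whether it is marked or not.

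Let $Q(s)$ be the product of the weights of all living individuals. The initial marks have probability $Q(S)$. Compared with the likelihood of the unmarked trajectory, a jump at time $s$ contributes the factor $Q(s)/Q(s-)$, and an interval without jumps contributes $\exp\int Q'/Q$. So the likelihood of the marked trajectory is that of the unmarked one times $Q(T')$. Summing $Q(T')$ over the marks gives $1$. This proves the other two claims, and also excludes explosion.
\end{proof}

\subsection{The splitting rates}

In this subsection we fix a type and omit it from the notation. Let
\[
f(z)=\sum_i\mu(i)z^i,\qquad\psi(u)=\sum_i\mu(i)\big(1-(1-u)^i-u\big),\qquad U(v)=1-\E[e^{-vW_1}],
\]
where $W_1$ is the martingale limit of the free process started from one individual. The backward equation gives
\begin{equation}\label{eq:U}
\m vU'(v)=\psi(U(v)).
\end{equation}
The function $U$ is concave and increases to $u^*=\P(W_1>0)$, with $U(v)\asymp v\wedge1$. The function $\varphi(v)=U(v)/v$ is $C^1$ on $[0,\infty)$, with $\varphi'<0$, $\varphi(0)=1$ and $\varphi'(0)=-\sigma/2\m$. For $k\ge2$ define
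\[
b_k(u)=\sum_i\mu(i)\binom iku^k(1-u)^{i-k},\qquad\rho_k(v)=\frac{b_k(U(v))}{U(v)},\qquad g_k(v)=\frac{\rho_k(v)}{\m v}.
\]
For offspring rates $\mu$ and $u=U(v)$, a marked individual has $k$ marked children at rate $\rho_k(v)$. From $\sum_k(k-1)b_k(u)=\m u-\psi(u)$ and \eqref{eq:U} we obtain
\begin{equation}\label{eq:mean}
\sum_k(k-1)g_k=-\varphi'/\varphi .
\end{equation}
Finally, let $R(v)=U(v)/(vU'(v))$.

\begin{lemma}\label{lem:rates}
\begin{enumerate}
\item[(a)] For all $v>0$, $1\le R(v)\le1+Cv$.
\item[(b)] For all $v>0$, $\sum_kk^2\rho_k+\sum_k(v\,\partial_v\sqrt{\rho_k})^2\le C(v\wedge1)$.
\item[(c)] For $v\in(0,2]$ we have $g_2\asymp1$, $g_3\asymp v$, and
\[
g_2=\frac\sigma{2\m}+O(v),\qquad g_3'=\frac\omega{6\m}+O(v),\qquad\sum_{k\ge4}g_k\le Cv^2,\qquad\sum_{k\ne3}(\partial_v\sqrt{g_k})^2\le C .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lower bound is the concavity of $U$. For $v\le1$, the upper bound follows from $U'(v)=1+O(v)$ and $U'>0$. The function $\psi'$ is decreasing and convex, with $\psi'(0)=\m$ and $\int_0^{u^*}\psi'=0$. As it lies below its chord, $\psi'(u^*)\ge-\m$. Thus $|\psi'|\le\m$ on $[0,u^*]$. By \eqref{eq:U},
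\[
v\,\partial_v\log\psi(U(v))=\psi'(U(v))/\m\ge-1 .
\]
Hence $\psi(U(v))\ge c/v$ for $v\ge1$, and $R=\m U/\psi(U)\le Cv$ there.

(b) Write $u=U(v)$. The bound on the first sum follows from $\sum_kk(k-1)b_k(u)=\sigma u^2$. Let $J_i$ be binomial with parameters $i$ and $u$, and let $r\in\{2,4\}$. Then
\[
\P(J_i\ge r)+\E[(J_i-iu)^2;J_i\ge r]\le C(iu)^r .
\]
Indeed, use the variance if $iu\ge1$, and the $r$-th factorial moment otherwise. Next, $v\partial_v=\m^{-1}\psi(u)\partial_u$, and $|\psi'|\le\m$ gives $\psi(u)\le2\m u(1-u)$. Differentiating the binomial weights and applying the Cauchy--Schwarz inequality, we get
\[
\sum_{k\ge r}\frac{(v\,\partial_vb_k)^2}{b_k}\le4\sum_i\mu(i)\,\E[(J_i-iu)^2;J_i\ge r]\le Cu^r ,\]
where indices with $b_k\equiv0$ are omitted. Since $0\le v\,\partial_v\log u\le1$, this yields
\begin{equation}\label{eq:tailrates}
\sum_{k\ge r}\big(\rho_k+(v\,\partial_v\sqrt{\rho_k})^2\big)\le Cu^{r-1}.
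\end{equation}
The case $r=2$ completes (b).

(c) The claims for $k\ge4$ follow from \eqref{eq:tailrates} with $r=4$. The others follow from $f\in C^4[0,1]$, $\omega>0$ and
\[
g_2=\frac{\varphi\,f''(1-U)}{2\m},\qquad g_3=\frac{v\varphi^2f'''(1-U)}{6\m}.\qedhere
\]
\end{proof}

\subsection{Comparing jump processes}

We will use the following bound from \cite[Sections IV.4 and V.4]{JS03}. Let $P$ and $P'$ be the laws of two multivariate point processes with the same initial law and with predictable intensities $\lambda(s,e)$ and $\lambda'(s,e)$. Call
\[
H=\int\sum_e\big(\sqrt{\lambda(s,e)}-\sqrt{\lambda'(s,e)}\big)^2\dx s
\]
their \emph{Hellinger cost}. There is a universal $C$ such that, for all $\varepsilon>0$,
\begin{equation}\label{eq:hellinger}
d_{\mathrm{TV}}(P,P')\le C\big(\sqrt\varepsilon+P(H\ge\varepsilon)\big).
\end{equation}
No absolute continuity is required, and $H$ has to be estimated under only one of the two laws.

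\section{Reduction to independent lineages}\label{sec:reduction}

Start the marked system with $u_a(S)=U_a(w_0)$. Let $M^a(s)$ be the number of marked individuals of type $a$, and $M=M^++M^-$.

\begin{lemma}\label{lem:v}
On $[S,T]$ we have $u_a=U_a(v_a)$, where
\begin{equation}\label{eq:v}
(\log v_a)'=-\m+R_a(v_a)\big(\gamma+O(1/K)\big),\qquad v_a=w\,(1+O(\delta)).
\end{equation}
Moreover $\E[M(s);s<T]\le Cn/(1+\bar w(s))$, and therefore
\begin{equation}\label{eq:counts}
\E\int_S^TM\dx s\le Cnt,\qquad\E\int_S^TM\,(\bar w\wedge1)\dx s\le Cn .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:assumption}, equation \eqref{eq:u} reads
\[
u_a'=\gamma u_a-\psi_a(u_a)+O\big((u_++u_-)/K\big).
\]
Define $v_a=U_a^{-1}(u_a)$ as long as both ratios $v_\pm/w$ stay in $[\frac12,2]$. Then $u_+\asymp u_-$, and \eqref{eq:U} gives the first relation in \eqref{eq:v}. Since $\gamma w=\m\kappa X$ and $w\le C\sqrt n$, Lemma~\ref{lem:rates}(a) yields
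\[
|(\log(v_a/w))'|\le C\gamma w+C(1+w)/K\le C\kappa .
\]
The integral is $O(\kappa t)=O(\delta)$. So the ratios do not leave $[\frac12,2]$ before $T$, and the second relation holds.

Finally, apply Lemma~\ref{lem:marking} at time $s\wedge T$. On $\{s<T\}$, the conditional mean of $M(s)$ is at most $CN(s)(\bar w(s)\wedge1)$, and $N(s)\le Cn/\bar w(s)$.
\end{proof}

We define two forests. In both, we mark the individuals alive at time $S$ with probabilities $U_a(w_0)$ and keep their ancestry. After $S$ the lineages evolve independently, and at the end the leaves are labelled at random.
\begin{itemize}
\item In $\F_K$, a lineage of type $a$ splits into $k$ lineages at rate $\rho^a_k(\bar w(s))$, for $s\in[S,t]$.
\item In $\F_\infty$, it does so at rate $\rho_k^a(w_\infty(s))$ for all $s\ge S$, where $w_\infty(s)=w_0e^{-\m(s-S)}$.
\end{itemize}

\begin{proposition}\label{prop:forest}
Suppose that $n\delta^2\to0$. Let $\zeta$ be uniform on a subinterval of $[-2,1]$ of length at least $n^{-1/8}$, and let $\nu$ be Poisson with mean $ne^\zeta$, independently of the population. The timed genealogy of a uniform sample of size $\nu$ at time $t$ is at total variation distance $o(1)$ from $\F_K$. The same holds for the free genealogy with $\nu$ leaves and $\F_\infty$.
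\end{proposition}
\begin{proof}
We first compare the marks with a uniform sample. By Lemma~\ref{lem:marking}, \eqref{eq:wend} and \eqref{eq:v}, on $\{T=t\}$ the individuals alive at time $t$ are marked independently with probabilities $w(t)(1+O(\delta))$. Replace these probabilities by $w(t)$. The squared Hellinger distance between the two product laws is
\[
O\big(N(t)w(t)\delta^2\big)=O_\P(n\delta^2).
\]
The result is a uniform sample of binomial size. This size is within total variation distance $w(t)=O(\delta)$ of a Poisson variable with mean $N(t)w(t)=ne^\zeta X(t)$. Now $X(t)$ does not depend on $\zeta$, and $\log X(t)=O_\P(n^{-1/4})$. Given the population, the laws of $\zeta+\log X(t)$ and $\zeta$ are therefore at distance $o_\P(1)$. So the marked individuals form a uniform sample of size $\nu$, up to an error $o(1)$.

Next we modify the marked system. We suppress the mutations of marked individuals. We give the events with $k\ge2$ marked children the total rate $\rho^a_k(\bar w)$, keeping the conditional law of the number of unmarked children (and taking none if the original rate vanishes). After $T$, we let the marked lineages of both systems follow these rates. In the modified system, the marked lineages form $\F_K$.

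Before $T$, a marked individual mutates at rate $O(1/K)$. Replacing $\mu^a_K$ by $\mu^a$ changes its splitting rates by $O((\bar w\wedge1)/K)$ in total. By Lemmas~\ref{lem:size} and~\ref{lem:v},
\[
\big(\log(v_a/\bar w)\big)^2\le C\delta^2+C\xi^2\kappa/\bar w .
\]
Lemma~\ref{lem:rates}(b) and \eqref{eq:counts} now bound the Hellinger cost of the modification by
\[
C\int_S^TM\Big(\frac1K+\delta^2(\bar w\wedge1)+\xi^2\kappa\Big)\mathrm ds=O_\P\big(\delta+n\delta^2+\sqrt n\,\delta\big).
\]
This tends to $0$, and \eqref{eq:hellinger} proves the first claim.

For the free process the same argument applies with $\gamma=\kappa=0$. Its bounds are uniform as the sampling time tends to infinity, which gives the second claim.
\end{proof}

If $\zeta$ is uniform on $[n^{-1/8},2n^{-1/8}]$, then $\nu\ge n$ w.h.p. By subsampling, the distance between $\F_K$ and $\F_\infty$ then bounds $d_K^\bullet(n,t)$ from above, up to $o(1)$. If $\zeta$ is uniform on $[-2n^{-1/8},-n^{-1/8}]$, it bounds it from below. Hence, when $n\delta^2\to0$, \emph{it suffices to compare $\F_K$ and $\F_\infty$ for $\tilde n\sim n$}.

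It is convenient to run $\F_\infty$ with the clock $x=w_\infty(s)$, which decreases from $w_0$ to $0$. The splitting rates per unit of $x$ are $g^a_k(x)$. We write $M^a(x)$ for the number of lineages of type $a$ at clock $x$. By \eqref{eq:mean}, $M^a(x)/\varphi_a(x)$ is a martingale. It has mean $\tilde nN^a(S)/N(S)$ and initial variance $O(n^{3/2})$. By Lemma~\ref{lem:rates}(b), its expected quadratic variation grows at rate at most $Cn$. Thus, in $\F_\infty$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\E[M(x)]\le\frac{Cn}{1+x},\qquad\sup_x\Big|\frac{M^a(x)}{\tilde n\varphi_a(x)}-p^a\Big|=o_\P(1),\\
\E\Big[\sup_{y\le x}\Big|\frac{M^a(y)}{\varphi_a(y)}-M^a(0)\Big|^2\Big]\le Cnx .
\end{gathered}
\end{equation}

\section{The three transitions}\label{sec:transitions}

\subsection{The timed genealogy}

We have $\tilde L\le K$, hence $1/L\le(1+\log\tilde L)/\tilde L$ for large $K$. By \eqref{eq:monotone} we may assume $n\le\tilde L^{3/5}$. Then $n\delta^2\to0$, and Proposition~\ref{prop:forest} applies.

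\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:windows} for timed genealogies]
Since $0\le\bar w-w_\infty\le\kappa$, Lemma~\ref{lem:rates}(b) gives
\[
\sum_k\big(\sqrt{\rho^a_k(\bar w)}-\sqrt{\rho^a_k(w_\infty)}\big)^2\le C\min(\kappa,\kappa^2/w_\infty).
\]
Recall that $w_\infty(s)\asymp ne^{-\m s}$. Under $\F_\infty$, the expected Hellinger cost up to a time $s\le t$ is therefore at most
\begin{equation}\label{eq:timecost}
C\,\frac{n^2}K\big(1+(\m s-\log K)_+\big).
\end{equation}
The expected number of branch points of $\F_\infty$ after $t$ is $O(n^2e^{-\m t})$. Both quantities are $O(n^2/\tilde L)$, so $d_K^\tm\to0$ if $n/n^\tm\to0$.

Now assume the hypotheses of Theorem~\ref{thm:windows}(1), so that $n^2/K\to0$, and put $s_1=(\log K)/\m$. By \eqref{eq:timecost}, the two forests can be coupled to agree up to $s_1$ w.h.p. After $s_1$, the forest $\F_\infty$ has w.h.p.\ no branch point. At time $s_1$ there are $n(p^a+o_\P(1))$ lineages of type $a$, by \eqref{eq:moments}. By Lemma~\ref{lem:rates}(c), the probability that $\F_K$ has no branch point after $s_1$ is
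\[
\exp\Big(-\frac{n\bar\sigma}2\int_{s_1}^t\bar w(s)\dx s\Big)+o(1)\longrightarrow\exp\Big(-\frac{z^2\bar\sigma}{2\m}\Big).
\]
The coupling gives the upper bound in Theorem~\ref{thm:windows}(1). The event that there is a branch point after $s_1$ gives the lower bound.

Finally, let $n/n^\tm\to\infty$, and pass to subsequences. If $\m t-\log K\to\infty$, use \eqref{eq:monotone} and let $z\to\infty$ in the result just proved. If $\m t-\log K$ is bounded above, then $nw_\infty(t)\to\infty$. In that case $\F_\infty$ has a branch point after $t$ w.h.p., while $\F_K$ has none.
\end{proof}

\subsection{The ranked genealogy}

The ranked genealogy is invariant under time changes. We run $\F_K$ with the clock
\[
x=\m\int_s^t\bar w(r)\dx r,
\]
which again decreases to $0$. Integrating $\bar w'=-\m\bar w+\m\kappa$ and using \eqref{eq:wend}, we get
\begin{equation}\label{eq:shift}
\bar w(s)=x+d(x),\qquad d(x)=\bar w(t)-\m\kappa(t-s)=O(\delta).
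\end{equation}
In this clock, the rates of $\F_K$ are $g^a_k(x+d(x))$, while those of $\F_\infty$ are $g_k^a(x)$. The next lemma shows that only triple splits can feel the shift $d$.

Let $\tilde\F$ be the forest $\F_\infty$ with $g^a_3$ replaced on $(0,1]$ by $\tilde g^a_3(x)=g^a_3(x+d(x))$. By Lemma~\ref{lem:rates}(c),
\begin{equation}\label{eq:triple}
|\tilde g^a_3-g^a_3|\le C\delta,\qquad\big(\sqrt{\tilde g^a_3(x)}-\sqrt{g^a_3(x)}\big)^2\le C\min(\delta,\delta^2/x).
\end{equation}

\begin{lemma}\label{lem:triples}
If $n\delta^2\to0$, the ranked versions of $\F_K$ and $\tilde\F$ are at total variation distance $o(1)$.
\end{lemma}
\begin{proof}
The two clocks start at $w_0+O(\delta)$ and $w_0$. Between these values there are $O(\sqrt n)$ lineages, each splitting at rate $O(1/w_0)$, so w.h.p.\ nothing happens. Afterwards, Lemma~\ref{lem:rates} bounds the Hellinger cost per lineage and per unit of clock by $C\delta^2x^{-3}$ for $x>1$, and by $C\delta^2$ for $x\le1$.

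In $\tilde\F$ we still have $\E[M(x)]\le Cn/(1+x)$, because it agrees with $\F_\infty$ for $x>1$ and has a bounded growth rate on $(0,1]$. The expected cost is thus $O(n\delta^2)$.
\end{proof}

For the lower bounds we need the size of the shift. Passing to a subsequence, we may assume that the limits
\[
\alpha_1=\lim Le^{-\m t},\qquad\alpha_2=\lim\frac{2L\log L}{3K}
\]
exist. Since $L\m t/K\to1-\alpha_1$ and $\log L\le\m t$, we have $\alpha_2\le\frac23(1-\alpha_1)$. Put
\[
D(r)=\frac{\alpha_1}W-(1-\alpha_1)+\alpha_2(1+r).
\]
For each $r\in[0,\frac12)$,
\begin{equation}\label{eq:nonzero}
D(r)\ne0\quad\text{a.s. on }\{W>0\}.
\end{equation}
Indeed, if $\alpha_1>0$ this holds because $W$ has no positive atom, and if $\alpha_1=0$ then $D(r)<0$.

Suppose that $\tilde n\sim n$ and $\log n\sim\frac23\log L$, so that $\delta=n^{-1/2+o(1)}$. For $r\in(0,\frac12)$, the clock value $x=n^{-r}$ corresponds to $\m s=(1+r)\log n+O(1)$. Hence, by \eqref{eq:wend} and \eqref{eq:shift},
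\begin{equation}\label{eq:profile}
d(n^{-r})/\delta\longrightarrow D(r),\qquad0<r<\tfrac12,
\end{equation}
and the left-hand side is bounded.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:windows} for ranked genealogies]
By \eqref{eq:triple}, the expected Hellinger cost between $\F_\infty$ and $\tilde\F$ is at most $Cn\delta^2\log(1/\delta)\le C(n/n^\rk)^3$. Together with Lemma~\ref{lem:triples}, this settles the case $n/n^\rk\to0$.

From now on let $n\sim z\,n^\rk$, so that $n\delta^2\log n\to y:=2z^3/3$. Write $q=\bar\omega/6\m$.

\emph{Step 1: the likelihood ratio.} Let $\mathcal I=[\delta\log n,\,1/\log n]$. Resetting $\tilde g^a_3$ to $g^a_3$ outside $\mathcal I$ costs $O(n\delta^2\log\log n)=o(1)$, so we may do this. On $\mathcal I$, Lemma~\ref{lem:rates}(c) gives, uniformly,
\[
e^a(x):=\frac{\tilde g^a_3(x)}{g^a_3(x)}-1=(1+o(1))\frac{d(x)}x=o(1).
\]
Let $\Pi^a$ be the point process of the clock values of the triple splits of type $a$. Under $\F_\infty$, its compensated version is $\hat\Pi^a(\mathrm dx)=\Pi^a(\mathrm dx)-M^a(x)g^a_3(x)\dx x$. The log-likelihood ratio of $\tilde\F$ with respect to $\F_\infty$ is
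\[
\Lambda=\sum_a\int_{\mathcal I}e^a\dx\hat\Pi^a-\Big(\frac12+o(1)\Big)\sum_a\int_{\mathcal I}(e^a)^2\dx\Pi^a .
\]
By \eqref{eq:moments} and \eqref{eq:profile}, the predictable quadratic variation of the first term is
\[
(1+o_\P(1))\,nq\int_{\mathcal I}d(x)^2\,\frac{\mathrm dx}x\longrightarrow I:=qy\int_0^{1/2}D(r)^2\dx r .
\]
The jumps tend to $0$ uniformly. So the second sum tends to $I$ in probability, and the martingale central limit theorem gives $\Lambda\Rightarrow\mathcal N(-I/2,I)$. The two laws are therefore contiguous, and their total variation distance tends to $2\Phi(\sqrt I/2)-1$. After integration, this bounds $\limsup d_K^\rk$ from above.

\emph{Step 2: reading the clock from the ranked forest.} Let $\chi$ be a Lipschitz function supported in $[\eta,\frac12-\eta]$ for some $\eta>0$, and set
\[
G(x)=\frac1x\,\chi\Big(\frac{\log(1/x)}{\log n}\Big),\qquad G(0)=0 .
\]
Then $|G'(x)|\le Cx^{-2}$. At a split $j$ of type $a$, with clock value $x_j$, the number $M^a_j$ of lineages of type $a$ just before the split can be read from the ranked forest. We estimate $x_j$ by $\hat x_j=\varphi_a^{-1}(M^a_j/M^a(0))$. Then
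\[
Y=\sum_a\Big(\sum_{j\text{ triple of type }a}G(\hat x_j)-M^a(0)\int G\,\varphi_a\,g_3^a\dx x\Big)
\]
is a statistic of the ranked forest.

Work under $\F_\infty$, with a type for which $p^a>0$. By \eqref{eq:moments} and a union bound over dyadic scales, w.h.p.
\[
\Big|\varphi_a^{-1}\Big(\frac{M^a(x)}{M^a(0)}\Big)-x\Big|\le C\sqrt{x/n}\,\log n\qquad\text{for all }x\in[1/n,1].
\]
The estimate $\hat x_j$ is monotone in $x_j$, so on this event only splits with $x_j\in[n^{-1/2},2n^{-\eta}]$ contribute to $Y$. Triple splits have mean intensity at most $Cnx$. Therefore
\[
\sum_j|G(\hat x_j)-G(x_j)|=O_\P\Big(\log n\int_0^{2n^{-\eta}}x^{-2}\sqrt{x/n}\;nx\dx x\Big)=o_\P(\sqrt n).
\]
Replacing $M^a(0)\varphi_a(x)$ by $M^a(x)$ in the integral also changes $Y$ by $o_\P(\sqrt n)$, by \eqref{eq:moments}. Hence
\[
Y=\sum_a\int G\dx\hat\Pi^a+o_\P(\sqrt n).
\]

As in Step 1, $Y/\sqrt{n\log n}$ and $\Lambda$ are asymptotically jointly normal. The first has mean $0$ and variance $q\int\chi^2$, and the covariance is $q\sqrt y\int\chi D$. By Le Cam's third lemma, under $\tilde\F$,
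\begin{equation}\label{eq:third}
\frac Y{\sqrt{n\log n}}\Longrightarrow\mathcal N\Big(q\sqrt y\int\chi D,\ q\int\chi^2\Big).
\end{equation}

\emph{Step 3: the tests.} Under the hypotheses of Theorem~\ref{thm:windows}(2), $\alpha_1=0$ and $\alpha_2=2/(3\lambda)$. So $D$ is deterministic, and a change of variables shows that $I$ is as stated there. The type proportions among the leaves give a consistent estimate $\hat q$ of $q$. Consider the event
\[
\Big\{Y/\sqrt{n\log n}>\tfrac12\,\hat q\sqrt y\int\chi D\Big\}.
\]
As $\chi\to D$ in $L^2(0,\frac12)$, the difference of its limiting probabilities in the two models tends to $2\Phi(\sqrt I/2)-1$. This matches the bound of Step 1.

For general $t$, fix a non-zero $\chi\ge0$. Since $D$ is affine, $\int\chi D=D(\bar r)\int\chi$ for some deterministic $\bar r\in(0,\frac12)$. This is a.s.\ non-zero by \eqref{eq:nonzero}. Consider the event $\{|Y|>y^{1/4}\sqrt{n\log n}\}$. As $z\to\infty$, its limiting probability tends to $0$ in the free model and, by \eqref{eq:third}, to $1$ in the logistic model. With \eqref{eq:monotone}, this settles the case $n/n^\rk\to\infty$.
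\end{proof}

\subsection{The shape}

The logarithm in the ranked threshold came from triple splits at small clock values. Most of these have three leaves as children, and the shape does not reveal when such a split happened. This observation removes the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:main} for shapes, when $n/n^\sh\to0$]
Here $n\delta^2\to0$, so Lemma~\ref{lem:triples} applies. In $\tilde\F$, replace $g_2$ on $(0,1]$ by $\tilde g_2=g_2+g_3-\tilde g_3$. This costs $O(n\delta^2)$, and makes the total splitting rate equal to $g=\sum_kg_k$ in both forests.

Fix a type. Let $P_x$ and $\tilde P_x$ be the two laws of the shape of the tree descending from one lineage at clock $x\le1$. For finite measures on a countable set, let $\mathcal H(\pi,\pi')=\sum(\sqrt\pi-\sqrt{\pi'})^2$. This quantity is subadditive under sums and integrals of pairs of measures, and it decreases under maps. On products of probability measures it is at most the sum over the factors. Put $H(x)=\mathcal H(P_x,\tilde P_x)$.

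Decompose both laws according to the clock value $y<x$ and the size $k$ of the first split. The probabilities of no split agree. For $k=3$, separate the case in which none of the three children splits again. Integrated over $y$, this case is a single shape, with mass
\[
A(x)=\int_0^xg_3(y)\exp\Big(-\int_y^xg-3\int_0^yg\Big)\mathrm dy\ge cx^2
\]
under $P_x$. Its mass $\tilde A(x)$ under $\tilde P_x$ satisfies $|\tilde A(x)-A(x)|\le C\delta x$. It therefore contributes at most $(\tilde A-A)^2/A\le C\delta^2$ to $H(x)$.

After a triple split at $y$, the other outcomes have probability at most $Cy$ under both laws. Hence
\[
H(x)\le C\delta^2+C\int_0^x\Big(\big(\sqrt{\tilde g_2}-\sqrt{g_2}\big)^2+y\big(\sqrt{\tilde g_3}-\sqrt{g_3}\big)^2+H(y)\sum_kkg_k\Big)\mathrm dy,
\]
where the rates are evaluated at $y$. By \eqref{eq:triple} and Lemma~\ref{lem:rates}, the integrand is at most $C(\delta^2+H(y))$. Gronwall's lemma gives $H(1)\le C\delta^2$.

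The two forests have the same law down to clock $1$, where they have $O_\P(n)$ independent lineages. The squared Hellinger distance between the conditional laws of their shapes is thus $O_\P(n\delta^2)=o_\P(1)$.
\end{proof}

Above the threshold, it is enough to count branch points. Proposition~\ref{prop:forest} is no longer available, so we return to the marked system. For each type, let
\[
g^a=\sum_kg_k^a,\qquad\ell_a=\int_0^\infty\varphi_a\,g^a\dx x .
\]
By \eqref{eq:mean}, $\int_0^\infty\varphi_a\sum_k(k-1)g^a_k\dx x=1$. Since $g_3^a>0$, it follows that $0<\ell_a<1$. For a sample of $j$ individuals of type $a$, define its \emph{excess} as the number of branch points of its genealogy minus $\ell_aj$.

\begin{lemma}\label{lem:excess}
Suppose that $n\delta^2\to\infty$ and $p^a>0$. Uniformly in $\zeta$, the excess $\mathcal E$ of the marked individuals of type $a$ at time $t$ satisfies
\[
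\frac{\mathcal E}{n\delta}\longrightarrow-e^{2\zeta}\,p^a\,\frac{\sigma^a(1-\ell_a)}{2\m}\,D(0)\qquad\text{in probability}.
\]
In the free process, at all sufficiently large sampling times, $\mathcal E=O_\P(\sqrt n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:standing}, $\log n\sim\frac23\log L$. We omit the type, and set
\[
F(v)=-\frac1{\varphi(v)}\int_v^\infty\varphi\,g\dx x .
\]
This function is bounded, and $F(0)=-\ell$. By \eqref{eq:mean},
\[
F'=\sum_kg_k\,\big(1+(k-1)F\big).
\]
In particular, $|F'(v)|\le C/(1+v)$ and $F'(0)=\sigma(1-\ell)/2\m$. By Lemma~\ref{lem:rates}(a), $F'R$ is bounded, and it tends to $F'(0)$ as $v\to0$.

The expected number of marked mutations before $T$ is $O(nt/K)=o(1)$, and we stop the process if one occurs. Let $V(s)$ be the number of branch points up to time $s$ in the marked forest of our type, and consider
\[
\Xi(s)=V(s)+M(s)F(v(s)).
\]
Then $\Xi(S)=O(\sqrt n)$. By \eqref{eq:counts}, the martingale part of $\Xi$ is $O_\P(\sqrt n)$, and replacing $\mu_K$ by $\mu$ in the jump rates changes its compensator by $O_\P(n/K)$. By \eqref{eq:v} and $\gamma w=\m\kappa X$, the remaining drift is
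\[
MF'(v)(\m v+v')=MF'(v)R(v)\,v\,\big(\gamma+O(1/K)\big)=(1+o_\P(1))\,\m\kappa\,MF'(v)R(v),
\]
uniformly in time.

Fix $\varepsilon>0$. The function $\bar w$ reaches $\varepsilon$ at time $(\log n)/\m+O(1)$. By Lemma~\ref{lem:v}, the drift accumulated before this time is $O_\P(n\kappa)=o_\P(n\delta)$. At each later time $s$, Lemma~\ref{lem:marking} shows that $M(s)$ is conditionally binomial with mean
\[
\tilde n\,X^a\varphi(v)\,v/w=\tilde n\,\big(p+O(\varepsilon)+O(\xi)+o(1)\big).
\]
We integrate over $s$ and let $\varepsilon\to0$. Since $\sqrt n=o(n\delta)$,
\[
\Xi(t)=\tilde n\,pF'(0)\,\kappa\,(\m t-\log n)+o_\P(n\delta).
\]
Finally,
\[
\mathcal E=\Xi(t)-M(t)\big(F(v(t))-F(0)\big)=\Xi(t)-\tilde n\,pF'(0)\,\bar w(t)+o_\P(n\delta).
\]
Inserting \eqref{eq:wend} and dividing by $n\delta$ gives the stated limit.

In the free process the drift vanishes, and the last correction disappears as the sampling time tends to infinity.
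\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for shapes, when $n/n^\sh\to\infty$]
By \eqref{eq:monotone} we may assume \eqref{eq:standing}, with $n\delta^2\to\infty$. It remains to pass from marked samples to a sample of fixed size.

Order the population at the sampling time uniformly at random, and let the sample consist of its first $n$ members. Let $n_a$ of them have type $a$. By Lemma~\ref{lem:size}, $n_a/n\to p^a$ in probability. Let $\mathcal E_{a,j}$ be the excess of the first $j$ individuals of type $a$. A new leaf creates at most one branch point, so
\begin{equation}\label{eq:lipschitz}
|\mathcal E_{a,j+1}-\mathcal E_{a,j}|\le1 .
\end{equation}
We use the following statistic of the shape:
\[
\bar{\mathcal E}=\frac1n\sum_a\ \sum_{n_a/7\le j\le n_a/3}\min\Big(\frac{|\mathcal E_{a,j}|}{n\delta},1\Big).
\]
Types with $p^a=0$ contribute $o_\P(1)$, so let $p^a>0$. Take $\zeta$ uniform on $[-2,-1]$, and note that $e^{-2}<\frac17<\frac13<e^{-1}$. By Lemma~\ref{lem:marking}, the marked individuals of type $a$ can be realised as the first $M^a$ individuals of that type. Given the population, $M^a$ is independent of the ordering.

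In the free process, given the population, $M^a$ is asymptotically Poisson with mean $ne^\zeta X^a$ in total variation, where $X^a\to p^a$. After averaging over $\zeta$, this Poisson law gives mass $(1+o(1))/j\ge c/n$ to each $j$ in the range of the sum. Lemma~\ref{lem:excess} therefore shows that $\bar{\mathcal E}\to0$ in probability.

In the logistic process, \eqref{eq:wend} and \eqref{eq:v} give $|M^a(t)-ne^\zeta X^a(t)|\le Cn\delta$ w.h.p. We combine this with Lemma~\ref{lem:excess}, \eqref{eq:nonzero} and Fubini's theorem. There is $c\in(0,1)$ such that w.h.p., for all $\zeta\in[-2,-1]$ outside a set of measure $o(1)$, some index $j$ satisfies
\[
|j-ne^\zeta X^a(t)|\le Cn\delta\qquad\text{and}\qquad|\mathcal E_{a,j}|\ge c\,n\delta .
\]
As $X^a(t)$ does not depend on $\zeta$, we can select at least $c'/\delta$ such indices in $[n_a/6,n_a/4]$, at mutual distances greater than $n\delta$. By \eqref{eq:lipschitz}, $|\mathcal E_{a,j}|\ge cn\delta/2$ within distance $cn\delta/2$ of each of them. Hence $\bar{\mathcal E}\ge c''$ w.h.p., where $c''$ depends on $(W,p^\pm)$ and is a.s.\ positive.

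Thus the event $\{\bar{\mathcal E}>\varepsilon\}$ has vanishing probability in the free model. In the logistic model, the lower limit of its probability tends to $1$ as $\varepsilon\to0$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The exact law for one type}\label{sec:exact}

The proof of Theorem~\ref{thm:exact} combines three known ideas. The likelihood of a tree can be computed by following the number of individuals outside it, as in \cite{Eti12,KLI22}. Logistic branching is dual to a Wright--Fisher diffusion with selection \cite{KN97,AS05}. A Beta integral turns generating functions into uniform sampling, as in \cite{Lam18,Joh19}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Sum $z^{N(t)-n}$ over the ordered $n$-tuples of distinct individuals alive at time $t$. Let $\Psi(z)$ be the density at $\mathfrak t$ of the expectation of this sum, as a measure on genealogies. Since
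\[
\frac{(N-n)!}{N!}=\frac1{n!}\int_0^1n(1-z)^{n-1}z^{N-n}\dx z ,
\]
the density we are looking for is $\E[\Psi(Z_0)]/n!$.

To compute $\Psi$, follow the number $J$ of individuals outside the $M$ distinguished lines, starting from $J=0$ and $M=1$. At a branch point with $k$ children, a brood of size $i$ offers $i!/(i-k)!$ ways to continue the lines, and $J$ increases by $i-k$. Applied to the function $J\mapsto z^J$, this kernel is multiplication by $h^{(k)}(z)$.

Between branch points, a brood of size $i$ on a distinguished line offers $i$ ways to continue it, and a death on such a line gives weight $0$. The corresponding generator $\mathcal B_M$ acts on $J\mapsto z^J$ by
\[
\mathcal B_Mz^J=Jh(z)z^{J-1}+Mh'(z)z^J+\frac\m K(M+J)\big(Jz^{J-1}-(M+J)z^J\big).
\]
The right-hand side equals $\mathcal A_Mz^J$, where $\mathcal A_M$ acts on the variable $z$ by
\[
\mathcal A_M=\frac\m Kz(1-z)\partial_z^2+\Big(h(z)+\frac\m K\big((M+1)(1-z)-Mz\big)\Big)\partial_z+Mh'(z)-\frac\m KM^2 .
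\]

Up to an additive constant, $\mathcal B_M$ generates a killed Markov chain. This chain is dominated by a branching process with immigration which has finite second moments. The potential in $\mathcal A_M$ is bounded, and $|\mathcal A_Mz^J|\le C(1+J^2)$. The duality theorem \cite[Section 4.4]{EK86} therefore extends the identity from the generators to the semigroups: $e^{s\mathcal B_M}z^J=e^{s\mathcal A_M}z^J$.

Number the branch points so that $s_1<\dots<s_r$, and apply these identities starting from the last interval. We obtain
\[
\Psi=e^{(t-s_r)\mathcal A_n}\,h^{(k_r)}\cdots\,e^{(s_2-s_1)\mathcal A_{k_1}}\,h^{(k_1)}\,e^{s_1\mathcal A_1}1 ,
\]
where all sums may be interchanged because their terms are non-negative. The Feynman--Kac formula turns $\E[\Psi(Z_0)]/n!$ into the stated expression.
\end{proof}

\end{document}
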